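\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ara}{\operatorname{ara}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Lt}{\otimes^{\mathbf L}}

\begin{document}

\title{The arithmetical rank of an ideal is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

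\begin{abstract}
We show that no algorithm determines the arithmetical rank of an ideal in a finitely generated $\QQ$--algebra. More precisely, there is a single standard graded domain in which it is undecidable whether five given forms generate, up to radical, the same ideal as some three elements. The same holds in its localization and its completion at the irrelevant ideal. All the ideals used have cohomological dimension three, and the lower bound for their arithmetical rank comes from algebraic $K$--theory.
\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a noetherian ring and let $I \subseteq R$ be an ideal. The \emph{arithmetical rank} $\ara(I)$ is the least $r$ such that $\sqrt{I}=\sqrt{(f_1,\dots,f_r)}$ for some $f_i \in R$. It is the number of equations needed to define the set $V(I)$, and its study goes back to Kronecker; see \cite{Lyu89} for a survey. The basic lower bound is
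\[
    \ara(I) \geq \cd(I) = \max\{\, i \mid H^i_I(R) \neq 0 \,\}.
\]
In polynomial rings the right hand side can be computed, by \cite{Wal} in characteristic zero and by \cite{Lyu97} in positive characteristic. For $\ara(I)$ itself no general method has been found. The known values come from matching a bound from local or \'etale cohomology with equations constructed for the family at hand, as in \cite{BS,Bar,BMMP}.

We prove that there is no general method. Throughout, $k$ is an arbitrary field of characteristic zero, and a subscript $k$ denotes extension of scalars from $\QQ$ to $k$. For a graded ring, a hat denotes completion at the irrelevant ideal.

\begin{theorem}\label{thm.main}
Let $H \subseteq \NN$ be a recursively enumerable set. There is a standard graded $\QQ$--algebra $R$, with $R_k$ a domain for all $k$, and an algorithm which assigns to each $a \in \NN$ five forms in $R$, such that the ideal $I_a$ they generate has the following properties.
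\begin{enumerate}
    \item $\cd(I_a)=3$.
    \item If $a \in H$, then $I_a$ has the same radical as an ideal generated by three forms. In particular $\ara(I_a)=3$.
    \item If $a \notin H$, then $\ara(I_a\widehat{R_k}) \geq 4$ for all $k$. In particular $\ara(I_a) \geq 4$.
\end{enumerate}
\end{theorem}

Arithmetical rank cannot increase when an ideal is extended along a ring homomorphism. Taking for $H$ a set which is not recursive, we see that the condition $\ara(I_a) \leq 3$ is undecidable in $R$, in its localization and in its completion. It makes no difference whether the equations are required to be homogeneous, or whether their coefficients are taken in $\QQ$ or in $\mathbb{C}$. We know of no earlier undecidability result for the arithmetical rank. The ring $R$ is singular, and the question for ideals in polynomial rings is not settled here (cf.\ Remark \ref{rem.limits}).

By part (1), vanishing of local cohomology does not distinguish the two cases. What distinguishes them is the class of a projective module. Let $\Lambda$ be a finitely generated $\QQ$--algebra such that all $\Lambda_k$ are domains. Fix generators $z_1,\dots,z_\nu$ of the $\QQ$--algebra $\Lambda'=\Lambda[v_1,\dots,v_4]$ and put
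\[
    S=\QQ[t,tz_1,\dots,tz_\nu] \subseteq \Lambda'[t], \qquad R=S[w],
\]
graded by $\deg t=\deg w=1$. Then $S[1/t]=\Lambda'[t^{\pm 1}]$, and each $h \in \Lambda'$ satisfies $t^dh \in tS$ for all large $d$. We identify $\Lambda^4$ with the linear forms in the $v_i$. Given a direct summand $P \subseteq \Lambda^4$ with generators $\ell_1,\dots,\ell_4$, choose $d$ with $t^d\ell_i \in tS$ for all $i$ and set
\[
    I(P)=(t^d\ell_1,\dots,t^d\ell_4,w) \subseteq R.
\]

\begin{theorem}\label{thm.obstr}
Let $P \subseteq \Lambda^4$ be a direct summand of rank two with $\bigwedge^2P \cong \Lambda$.
\begin{enumerate}
    \item $\cd(I(P))=3$.
    \item If $P \oplus \Lambda$ is free, then $I(P)$ has the same radical as an ideal generated by three forms.
    \item If $\ara(I(P)\widehat{R_k}) \leq 3$, then $[P_k]-2$ is a torsion element of $K_0(\Lambda_k)$.
\end{enumerate}
\end{theorem}

Classes in $K_0$ have long been used as obstructions to being a complete intersection, notably for zero cycles; see \cite{Mur}. For our purpose the obstruction must come with a converse which holds in all dimensions and needs only a stable hypothesis on $P$. This is the role of the variable $w$ and of the locus $V(t,w)$ contained in $V(I(P))$.

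Theorem \ref{thm.obstr} is proved in Section \ref{sec.obstr}. In Section \ref{sec.modules} we use Milnor's patching construction \cite{Mil} and the computation of relative $K_2$ in \cite{MS} to attach such a module $P$ to a differential form. Theorem \ref{thm.main} then follows from the undecidability of exactness for these forms, which is deduced from Hilbert's tenth problem in the final section.

\section{An obstruction to three equations.}\label{sec.obstr}
We keep the notation of Theorem \ref{thm.obstr} and write $I=I(P)$. By construction
\begin{equation}\label{eq.locus}
    I+tR=(t,w) \qquad\text{and}\qquad I\,R[1/t]=(P,w)\,R[1/t].
\end{equation}

\subsection{Construction of the equations}\label{sec.equations}
We begin with parts (1) and (2). Let $\mathfrak b=(t^d\ell_1,\dots,t^d\ell_4) \subseteq S$. The complement of $V(\mathfrak b)$ lies in $\Spec S[1/t]$, so that $H^i_{\mathfrak b}(S) \cong H^i_{\mathfrak b}(S[1/t])$ for $i \geq 2$. This vanishes for $i \geq 3$, because the ideal $P\,S[1/t]$ is locally generated by two elements. Since
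\[
    H^i_I(R) \cong H^{i-1}_{\mathfrak b}(S) \otimes_\QQ H^1_{(w)}(\QQ[w]),
\]
we get $\cd(I) \leq 3$. Equality holds because $I\,R[1/t]$ is a prime of height three. This proves part (1).

Now suppose that $P \oplus \Lambda$ has a basis $(p_i,\lambda_i)$, $i=1,2,3$. Then $(\lambda_1,\lambda_2,\lambda_3)$ is a unimodular row. A theorem of Swan and Towber \cite{ST} says that if $(a,b,c)$ is a unimodular row over a commutative ring, then $(a^2,b,c)$ is a row of an invertible matrix. Applied to $(\lambda_1,\lambda_2^2,\lambda_3^2)$, it yields a matrix $(m_{ji}) \in \GL_3(\Lambda)$ with $\sum_i m_{ji}\lambda_i^2=\delta_{j1}$. For $e \geq 1$ put
\[
    g_i=t^ep_i+w^e\lambda_i, \qquad f_j=\sum_i m_{ji}\,g_i^2 .
\]
Expanding the squares gives
\[
    f_j=\delta_{j1}w^{2e}+w^et^e\alpha_j+t^{2e}\beta_j
\]
with $\alpha_j,\beta_j \in \Lambda'$ independent of $e$. Choose $e$ so large that $t^e\alpha_j$ and $t^{2e}\beta_j$ lie in $tS$. Then the $f_j$ are forms of degree $2e$ in $R$, and
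\[
    (f_1,f_2,f_3)+tR=(t,w^{2e}).
\]
In $R[1/t]$ we have $(f_1,f_2,f_3)=(g_1^2,g_2^2,g_3^2)$. We also have $(g_1,g_2,g_3)=(P,w^e)$ there, since the $g_i$ are the images of a basis under the $\Lambda$--linear map $(p,\lambda) \mapsto t^ep+w^e\lambda$. By \eqref{eq.locus}, the sets $V(f_1,f_2,f_3)$ and $V(I)$ agree on $V(t)$ and on its complement. This proves part (2).

\subsection{Lemmata on perfect complexes and proof of Theorem \ref{thm.obstr}}
The lower bound uses two standard facts. Recall that a complex over a noetherian ring is perfect if and only if it has finitely generated cohomology and finite Tor--dimension. Such a complex has a class in $K_0$.

\begin{lemma}\label{lem.perfect}
Let $A \to B$ be a flat homomorphism of noetherian rings and let $\mathfrak q \subseteq B$ be an ideal with $B/\mathfrak q$ finite over $A$. A perfect complex over $B$ whose cohomology is killed by a power of $\mathfrak q$ is perfect over $A$.
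\end{lemma}
\begin{proof}
Its cohomology is finitely generated over some $B/\mathfrak q^n$, hence over $A$. It has finite Tor--dimension over $A$ because projective $B$--modules are flat over $A$.
\end{proof}

\begin{lemma}\label{lem.laurent}
For a noetherian ring $A$ the map $K_0(A) \to K_0(A((t)))$ is injective.
\end{lemma}
\begin{proof}
Let $[Q]-[Q']$ lie in the kernel. After adding a free module to $Q$ and $Q'$ we have an isomorphism $Q((t)) \cong Q'((t))$. Multiplying it by a power of $t$ we obtain an exact sequence
\[
    0 \to Q[[t]] \to Q'[[t]] \to M \to 0
\]
with $M$ killed by a power of $t$. By Lemma \ref{lem.perfect}, $M$ is perfect over $A$. The complex $M \Lt_{A[[t]]} A$ is represented both by $Q \to Q'$ and by $t\colon M \to M$. Hence $[Q']-[Q]=[M]-[M]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.obstr}]
After Section \ref{sec.equations} only part (3) remains. We extend scalars to $k$ and drop the subscript. We have $\widehat R=\widehat S[[w]]$ with $\widehat S \subseteq \Lambda'[[t]]$. Suppose that $f_1,f_2,f_3 \in \widehat R$ generate an ideal with the same radical as $I\widehat R$. Let $K$ be the Koszul complex on these elements over $\widehat R$. Its cohomology is killed by a power of $w$, so $K$ is perfect over $\widehat S$ by Lemma \ref{lem.perfect}. As $\widehat S$ is local, $K$ is quasi--isomorphic to a bounded complex of finite \emph{free} $\widehat S$--modules.

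Put $\Sigma=\Sym_\Lambda P$ and
\[
    L=\Lambda((t)), \qquad T=\Sigma((t)).
\]
A projection of $\Lambda^4$ onto $P$ induces $\Lambda' \to \Sigma$ and thus a homomorphism $\widehat S \to T$. The ring $T$ is noetherian and flat over both $\Sigma$ and $L$,\footnote{The ring $\Sigma[[t]]$ is the $t$--adic completion of $\Sigma[t]$. It is also that of $\Sigma \otimes_\Lambda \Lambda[[t]]$, which is noetherian and flat over $\Lambda[[t]]$.} and $T/PT=L$. The ideal $I$ extends to the prime ideal $\mathfrak q=(P,w)$ of $T[[w]]$, whose quotient is the domain $L$.

Consider $K_T=K \Lt_{\widehat S} T$. Since $\widehat S[[w]]$ is flat over $\widehat S$, this is the Koszul complex on the $f_i$ over $\widehat S[[w]] \otimes_{\widehat S} T$. The map
\[
    \widehat S[[w]] \otimes_{\widehat S} T \to T[[w]]
\]
is an isomorphism modulo $w$, and $w$ is a nonzerodivisor on both sides. So $w$ acts bijectively on its kernel and cokernel. As a power of $w$ lies in $(f_1,f_2,f_3)$, the Koszul complexes of these two modules are exact. Therefore $K_T$ is quasi--isomorphic to the Koszul complex on the $f_i$ over $T[[w]]$. In particular its cohomology is killed by a power of $\mathfrak q$. Lemma \ref{lem.perfect}, applied to $L \to T$ and the ideal $PT$, shows that $K_T$ is perfect over $L$. Let $u \in K_0(L)$ be its class and let $m$ be the rank of $u$.

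We claim that $m>0$. For a $T[[w]]$--module killed by a power of $\mathfrak q$, passing to the fraction field of $L$ is the same as localizing at $\mathfrak q$. Thus $m$ is the alternating sum of the lengths of the Koszul homology of the $f_i$ over $T[[w]]_{\mathfrak q}$. The maximal ideal of this local ring is generated by $w$ and a basis of $P$ over the fraction field of $\Lambda$. These form a regular sequence, by flatness over $\Sigma[w]$. So the ring is regular of dimension three and the $f_i$ are a system of parameters. Hence $m$ is the length of $T[[w]]_{\mathfrak q}/(f_1,f_2,f_3)$, which is positive.

Now we compute the class of $K_T \Lt_T L$ in $K_0(L)$ in two ways. This complex comes from a bounded complex of finite free $\widehat S$--modules, so its class is an integer $n$. On the other hand, by flatness of $T$ over $\Sigma$ we have the Koszul resolution
\[
    0 \to \textstyle\bigwedge^2P \otimes_\Lambda T \to P \otimes_\Lambda T \to T \to L \to 0 .
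\]
Tensoring it with $K_T$ and regarding all terms as perfect complexes over $L$ gives
\[
    n=(2-[P \otimes_\Lambda L])\,u .
\]
Comparing ranks shows $n=0$. Elements of rank zero in $K_0(L)$ are nilpotent \cite[Chapter II, \S 4]{Wei}, so $(u-m)^j=0$ for some $j$, and $u$ divides $m^j$. It follows that $m^j(2-[P \otimes_\Lambda L])=0$. By Lemma \ref{lem.laurent} we conclude that $m^j(2-[P])=0$ in $K_0(\Lambda)$.
\end{proof}

\section{From differential forms to projective modules.}\label{sec.modules}
In this section $A$ is a $\QQ$--algebra of the form $A=B \oplus N$, where $B$ is a subalgebra and $N$ is a nilpotent ideal.

\begin{definition}
A form in $\Omega^1_{A/\QQ}$ is \emph{exact over $k$} if its image in $\Omega^1_{A_k/k}$ lies in $d(A_k)$.
\end{definition}

\subsection{Dennis--Stein symbols}
We use the notation of \cite{Mil}. For $r \geq 3$ the Steinberg group $\St_r(A)$ has generators $x_{ij}(a)$, which map to the elementary matrices $e_{ij}(a)$ generating $E_r(A)$. The group $K_2(A)$ is the kernel of the limit map $\St(A) \to E(A)$. If $c=1+ab$ is a unit, the \emph{Dennis--Stein symbol} is
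\[
    \langle a,b \rangle=x_{21}(-b/c)\,x_{12}(a)\,x_{21}(b)\,x_{12}(-a/c)\,h_{12}(c)^{-1}.
\]
Here $h_{12}(c)=w_{12}(c)w_{12}(-1)$ and $w_{12}(c)=x_{12}(c)x_{21}(-1/c)x_{12}(c)$. Thus $\langle a,b \rangle$ is a word in the letters $x_{12}$ and $x_{21}$, and its matrix is the identity.

Let $K_2(A,N)$ and $\Omega^1_{A,N}$ be the kernels of $K_2(A) \to K_2(B)$ and of $\Omega^1_{A/\QQ} \to \Omega^1_{B/\QQ}$. We need two results of Maazen and Stienstra \cite[\S 3]{MS}; see also \cite{KMS}.
\begin{enumerate}
    \item[(a)] The abelian group $K_2(A,N)$ is presented by the symbols $\langle a,b \rangle$ with $a$ or $b$ in $N$, subject to the three Dennis--Stein relations. The symbols commute and satisfy these relations already in $\St_3(A)$. Consequently such a symbol is trivial in $\St_3(A)$ as soon as it is trivial in $K_2(A)$.
    \item[(b)] There is an isomorphism $K_2(A,N) \cong \Omega^1_{A,N}/dN$ which, for $a \in N$, sends $\langle a,b \rangle$ to $\log(1+ab)\,db/b=(a-a^2b/2+\cdots)\,db$.
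\end{enumerate}
Statement (b) extends earlier results of van der Kallen and of Bloch.

\subsection{Patching}
From now on $A$ is finitely generated. Write $A=G/J$ with $G$ a polynomial ring over $\QQ$, and form the double
\[
    D=\{\,(x,y) \in G \times G \mid x \equiv y \bmod J\,\}.
\]
It is finite over the diagonal copy of $G$, so we may write $D=G'/J'$ with $G'$ another polynomial ring. Put
\[
    \Lambda=\{\, h \in G'[\tau] \mid h(0) \equiv h(1) \bmod J' \,\}.
\]
This ring is generated over $G'$ by $\tau(\tau-1)$, $\tau^2(\tau-1)$ and the products of $\tau$ with generators of $J'$. Hence it is finitely generated. Moreover $\Lambda_k \subseteq G'_k[\tau]$ is a domain.

The ring $\Lambda$ is the fiber product of the surjection $G'[\tau] \to D \times D$, given by evaluation at $0$ and $1$, and the diagonal $D \to D \times D$. For $\gamma \in \GL_r(D)$, Milnor patching \cite[\S 2]{Mil} gives the projective $\Lambda$--module
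\[
    P(\gamma)=\{\, v \in G'[\tau]^r \mid v(1) \equiv \gamma\, v(0) \bmod J' \,\}
\]
of rank $r$ and determinant $P(\det\gamma)$. We record two of its properties.

First, $P(\gamma)$ is free if $\gamma \in E_r(D)$. Indeed, write $\gamma$ as a product of matrices $e_{ij}(\bar x)$ with $x \in G'$. The corresponding product of the $e_{ij}(\tau x)$ maps $\Lambda^r$ isomorphically onto $P(\gamma)$.

Second, there is the exact sequence \cite[Theorem 3.3]{Mil}
\[
    K_1(G'_k[\tau]) \oplus K_1(D_k) \to K_1(D_k) \times K_1(D_k) \to K_0(\Lambda_k).
\]
As $K_1(G'_k[\tau])=k^\times$, the image of the first map is the diagonal. So we obtain an injective homomorphism
\begin{equation}\label{eq.inj}
    K_1(D_k) \hookrightarrow K_0(\Lambda_k), \qquad \gamma \mapsto [P(\gamma)]-r .
\end{equation}

\begin{proposition}\label{prop.modules}
Let $\varepsilon \in N$ with $\varepsilon^2=0$. From any $y \in A$ one can compute four generators of a direct summand $P \subseteq \Lambda^4$ of rank two, with trivial determinant, such that:
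\begin{enumerate}
    \item If $\varepsilon\,dy$ is exact over $\QQ$, then $P \oplus \Lambda$ is free.
    \item If $[P_k]-2 \in K_0(\Lambda_k)$ is torsion, then $\varepsilon\,dy$ is exact over $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\xi=\langle \varepsilon,y \rangle$. Lift the argument of each letter of $\xi$ to $G$. This gives a word $\tilde\xi$ whose matrix $g \in \SL_2(G)$ is the identity modulo $J$. Set
\[
    \gamma=(g,1) \in \SL_2(D), \qquad P=P(\gamma).
\]
Whitehead's lemma writes $\gamma \oplus \gamma^{-1}$ as an explicit product of elementary matrices. So we get an explicit isomorphism $P(\gamma) \oplus P(\gamma^{-1}) \cong \Lambda^4$. The columns of the idempotent matrix projecting onto $P$ are the required generators.

(1) Let $\varepsilon\,dy=d(b+n)$ with $b \in B$ and $n \in N$. Applying the retraction $A \to B$ gives $db=0$, so $\varepsilon\,dy \in dN$. By (b) and (a), $\xi$ is trivial in $\St_3(A)$. The kernel of $\St_3(G) \to \St_3(A)$ is the normal closure of the $x_{ij}(z)$ with $z \in J$, as is clear from the presentations. Hence $g \oplus 1$ is a product of matrices $h\,e_{ij}(z)\,h^{-1}$ with $h \in E_3(G)$ and $z \in J$. Then $\gamma \oplus 1$ is the product of the matrices
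\[
    (h,h)\;e_{ij}\bigl((z,0)\bigr)\;(h,h)^{-1} \in E_3(D).
\]
Therefore $P \oplus \Lambda=P(\gamma \oplus 1)$ is free.

(2) By \eqref{eq.inj} we have $\gamma^m \in E(D_k)$ for some $m \geq 1$. Lift $\gamma^m$ to $\St(D_k)$ and let $\sigma_1,\sigma_2 \in \St(G_k)$ be the two projections of the lift. Their matrices are $g^m$ and $1$, and they have the same image in $\St(A_k)$. Thus $\tilde\xi^m\sigma_1^{-1}$ and $\sigma_2$ lie in $K_2(G_k)$, and their product maps to $\xi^m \in K_2(A_k)$. By Quillen's homotopy invariance for regular rings \cite{Qui} we have $K_2(G_k)=K_2(k)$. So $\xi^m$ comes from $K_2(k)$. The $k$--algebra map $A_k \to B_k \to A_k$ fixes all such elements and sends $\xi$ to $1$. Hence $\xi^m=1$. By (b), applied to $A_k$, the form $m\,\varepsilon\,dy$ lies in $d(N_k)$ inside $\Omega^1_{A_k/\QQ}$. Dividing by $m$ and mapping to $\Omega^1_{A_k/k}$ gives the claim.
\end{proof}

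\begin{proof}[Proof of Theorem \ref{thm.main}]
Proposition \ref{prop.exact} below provides a finitely generated algebra $A=B \oplus N$, an element $\varepsilon \in N$ of square zero and a computable sequence $y_a \in A$ with the following property: for every $k$, the form $\varepsilon\,dy_a$ is exact over $k$ if and only if $a \in H$. Construct $\Lambda$ from $A$ as above, and $R$ from $\Lambda$ as in the introduction. Neither ring depends on $a$, and $R_k \subseteq \Lambda'_k[t,w]$ is a domain.

Let $P_a$ be the module which Proposition \ref{prop.modules} attaches to $y_a$, and put $I_a=I(P_a)$. To compute the five generators of $I_a$, write the generators of $P_a$ as polynomials in the $z_i$, for instance by exhaustive search, and take $d$ larger than their degrees.

If $a \in H$, then $P_a \oplus \Lambda$ is free. If $a \notin H$, then $[(P_a)_k]-2$ has infinite order for every $k$. The three assertions now follow from the corresponding parts of Theorem \ref{thm.obstr}.
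\end{proof}

\section{Exactness of differential forms.}\label{sec.exact}
It remains to encode a recursively enumerable set $H$. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is a polynomial $F$ with integer coefficients such that
\[
    a \in H \iff F(a,b_1,\dots,b_n)=0 \text{ for some } b_1,\dots,b_n \in \NN .
\]
Here $0 \in \NN$. Put $B=\QQ[s,x_0,\dots,x_n]$, and write $k[x]=k[x_0,\dots,x_n]$ and $\partial_i=\partial/\partial x_i$. All differentials below are relative to $k$.

Substituting Euler operators into $F$ is a known way to turn a diophantine equation into a linear differential equation; see \cite{DL,AP}. We need such equations in a special shape.

\begin{lemma}\label{lem.system}
There is an $r \times m$ matrix $(b_{jl})$ over $B$ such that, for all $a \in \NN$ and all $k$, the system
\begin{equation}\label{eq.system}
    \sum_{l=1}^m b_{jl}\,dc_l=\delta_{j1}\,d(sx_0^a) \qquad (1 \leq j \leq r)
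\end{equation}
has a solution $c \in B_k^m$ if and only if $a \in H$.
\end{lemma}
\begin{proof}
The operator $F(x_0\partial_0,\dots,x_n\partial_n)$ multiplies each monomial by the value of $F$ at its exponent vector. Hence $a \in H$ if and only if there are $u,h_1,\dots,h_n \in k[x]$ with
\[
    F(x_0\partial_0,\dots,x_n\partial_n)\,u=0, \qquad u-\sum_{i=1}^n(x_i-1)h_i=x_0^a .
\]
Indeed, a zero $(a,b_1,\dots,b_n)$ of $F$ gives the solution $u=x_0^ax_1^{b_1}\cdots x_n^{b_n}$. Conversely, the second equation forces $u$ to contain a monomial of degree $a$ in $x_0$, and by the first its exponent vector is a zero of $F$.

Introduce a new unknown for each intermediate expression. We obtain an equivalent finite system with unknowns in $k[x]$. It consists of one equation $u_1=x_0^a$ and of equations, independent of $a$, of the three types
\[
    \textstyle\sum_l n_lu_l=0 \ \ (n_l \in \ZZ), \qquad u'=x_iu, \qquad u'=\partial_iu .
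\]
We can trade the third type for the following condition on unknowns $q,q_0,\dots,q_n$:
\begin{equation}\label{eq.grad}
    \textstyle q+\sum_jx_jq_j=2\rho \ \text{ and } \ \sum_j q_j\,dx_j=d\rho \quad\text{for some } \rho \in k[x].
\end{equation}
For $u'=\partial_iu$ holds if and only if there are $q,q_0,\dots,q_n$ satisfying \eqref{eq.grad} with $q_i=u'$ and $q+\sum_jx_jq_j=2u$. These last two equations can be expressed by the first two types.

Now represent each unknown $u$ by the element $su \in B_k$. The equation $u_1=x_0^a$ and the equations of the first type become
\begin{equation}\label{eq.row1}
    d(su_1)=d(sx_0^a), \qquad \textstyle\sum_l n_l\,d(su_l)=0 .
\end{equation}
For an equation $u'=x_iu$ we take a new unknown $u''$ and impose
\begin{equation}\label{eq.row2}
    x_i^2\,d(su)-2x_i\,d(su')+d(su'')=0 .
\end{equation}
Separating the coefficient of $ds$ from the rest, this says that $x_i^2u-2x_iu'+u''=0$ and $x_i^2du-2x_idu'+du''=0$. Subtracting the second identity from the differential of the first leaves $2(x_iu-u')\,dx_i=0$. So \eqref{eq.row2} is equivalent to $u'=x_iu$ and $u''=x_i^2u$.

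For a condition \eqref{eq.grad} we take a new unknown $s^2\rho$ and impose
\begin{equation}\label{eq.row3}
    \textstyle s\,d(sq)+\sum_j sx_j\,d(sq_j)-d(s^2\rho)=0 .
\end{equation}
This says that $q+\sum_jx_jq_j=2\rho$ and $dq+\sum_jx_j\,dq_j=d\rho$. The same subtraction shows that it is equivalent to the two identities in \eqref{eq.grad}.

Calling the elements $su$ and $s^2\rho$ now $c_1,\dots,c_m$, the equations \eqref{eq.row1}--\eqref{eq.row3} form a system \eqref{eq.system}. We have shown that $a \in H$ if and only if it has a solution in which each $c_l$ is homogeneous in $s$ of its prescribed degree, one or two. With these degrees, and $\deg ds=1$, every equation is homogeneous. So from an arbitrary solution in $B_k^m$ we get one of this kind by taking the component of the prescribed degree in each $c_l$.
\end{proof}

To turn \eqref{eq.system} into a question about a single form we need nilpotent elements with differential zero. Their existence goes back to Reiffen \cite{Rei}. The polynomial below is the one used in Gabber's example in \cite{MuS}.

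\begin{example}\label{ex.constant}
Let $\Phi=X^2Y^2+X^5+Y^5$ and
\[
    C=\QQ[X,Y]\big/\bigl((2XY^2+5X^4,\;2X^2Y+5Y^4)+(X,Y)^6\bigr).
\]
Let $\mathfrak m$ be the maximal ideal of $C$ and let $\varphi \in \mathfrak m$ be the class of $\Phi$. The first two relations are the partial derivatives of $\Phi$, so $d\varphi=0$. Multiplying them by $X^2$ and $Y^2$ gives $X^3Y^2=X^2Y^3=0$ in $C$, so $\mathfrak m\varphi=0$.

Let $\mu$ be the linear functional with $\mu(X^2Y^2)=5$ and $\mu(X^5)=\mu(Y^5)=-2$ which vanishes on all other monomials. It kills every monomial multiple of the relations. Hence it is defined on $C$, and $\mu(\varphi)=1$.
\end{example}

\begin{proposition}\label{prop.exact}
There is a finitely generated $\QQ$--algebra $A=B \oplus N$, with $N$ a nilpotent ideal, and an element $\varepsilon \in N$ of square zero, such that for all $a$ and $k$ the form $\varepsilon\,d(sx_0^a)$ is exact over $k$ if and only if $a \in H$.
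\end{proposition}
\begin{proof}
Let $(b_{jl})$ be the matrix of Lemma \ref{lem.system}. Take $m$ copies $(\mathfrak m_l,\varphi_l)$ of the pair $(\mathfrak m,\varphi)$ from Example \ref{ex.constant}, and form the artinian algebra
\[
    E=\QQ \oplus \mathfrak n, \qquad \mathfrak n=\mathfrak m_1 \oplus\dots\oplus \mathfrak m_m \oplus \QQ\varepsilon_1 \oplus\dots\oplus \QQ\varepsilon_r .
\]
Here $\varepsilon_j^2=0$, and distinct summands of $\mathfrak n$ annihilate each other. Set
\[
    A=(B \otimes E)/\mathfrak k, \qquad \mathfrak k=(\kappa_1,\dots,\kappa_m), \qquad \kappa_l=\varphi_l-\textstyle\sum_j b_{jl}\varepsilon_j .
\]
Let $N$ be the image of $B \otimes \mathfrak n$, and let $\varepsilon=\varepsilon_1$. We must show that $\varepsilon\,d(sx_0^a)$ is exact over $k$ if and only if \eqref{eq.system} is solvable in $B_k$. We extend scalars to $k$ and drop the subscript.

If $c$ is a solution, then $d\varphi_l=0$ gives
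\[
    d\Bigl(\sum_l \varphi_lc_l\Bigr)=\sum_l \varphi_l\,dc_l=\sum_j \varepsilon_j\sum_l b_{jl}\,dc_l=\varepsilon\,d(sx_0^a).
\]

For the converse, let $\mathbf e_1,\dots,\mathbf e_r$ be the standard basis of $k^r$ and let $\mathbf b_l=\sum_jb_{jl}\mathbf e_j \in B^r$. Consider the vector space
\[
    V=(\Omega^1_B)^r\big/\bigl\{\,\textstyle\sum_l \mathbf b_l\,dc_l \bigm| c \in B^m \,\bigr\}.
\]
Define a linear map $\pi\colon E \to B^r$ by
\[
    \pi(1)=0, \qquad \pi(\varepsilon_j)=\mathbf e_j, \qquad \pi(z)=\mu(z)\,\mathbf b_l \ \text{ for } z \in \mathfrak m_l .
\]
Regard $k^r$ as an $E$--module killed by $\mathfrak n$. The linear map $E \to k^r$ which sends $\varepsilon_j$ to $\mathbf e_j$ and kills $1$ and all $\mathfrak m_l$ is a derivation, since it kills $\mathfrak n^2$. Let $\sigma\colon \Omega^1_E \to k^r$ be the corresponding $E$--linear map. Define
\begin{gather*}
    \Psi\colon \Omega^1_{B \otimes E}=(\Omega^1_B \otimes E) \oplus (B \otimes \Omega^1_E) \to V, \\
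    \Psi(\omega \otimes z)=\pi(z)\,\omega, \qquad \Psi(b \otimes \eta)=-\sigma(\eta)\,db .
\end{gather*}
Then $\Psi(d(b \otimes z))=(\pi(z)-\sigma(dz))\,db$. This is zero for $z=1$ and for $z=\varepsilon_j$. For $z \in \mathfrak m_l$ it equals $\mu(z)\,\mathbf b_l\,db$, which is zero in $V$. So $\Psi$ kills all exact forms.

Next, $\Psi$ kills $\kappa_l\,\Omega^1_{B \otimes E}$. Indeed, $\kappa_l$ annihilates $\Omega^1_B \otimes \mathfrak n$, and it maps $B \otimes \Omega^1_E$ into $B \otimes \mathfrak n\Omega^1_E$, on which $\Psi$ vanishes. For $\omega \in \Omega^1_B$ we have
\[
    \Psi(\kappa_l\,\omega)=\mathbf b_l\,\omega-\textstyle\sum_j b_{jl}\mathbf e_j\,\omega=0 .
\]

The kernel of $\Omega^1_{B \otimes E} \to \Omega^1_A$ is $\mathfrak k\,\Omega^1_{B \otimes E}+d\mathfrak k$. Hence $\Psi$ induces a map $\Omega^1_A/dA \to V$. It sends $\varepsilon\,d(sx_0^a)$ to the class of $\mathbf e_1\,d(sx_0^a)$. This class vanishes precisely when \eqref{eq.system} is solvable.
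\end{proof}

\begin{remark}
Suppose that $H$ is not recursive. Then the degrees of the three forms in part (2) of Theorem \ref{thm.main} cannot be bounded by a computable function of $a$. For the existence of such forms of bounded degree over $\mathbb C$ is a first order statement about $\mathbb C$, and is therefore decidable.
\end{remark}

\begin{remark}
The ideals $I_a$ have minimal primes of heights two and three. If one allows a ring which is not equidimensional, one also obtains undecidability of the property of being a set-theoretic complete intersection. Put
\[
    R'=R[y_1,y_2,y_3]/(ty_i,wy_i \mid i=1,2,3), \qquad I'_a=I_aR'+(y_1,y_2,y_3).
\]
Then $\Spec R'$ is the union of $\Spec R$ and $V(t,w) \times \mathbb A^3$, and every minimal prime of $I'_a$ has height three. If $a \in H$, the elements $f_i+y_i$ define $V(I'_a)$, with $f_i$ as in Section \ref{sec.equations}. If $a \notin H$, then $\ara(I'_a) \geq \ara(I_a) \geq 4$.
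\end{remark}

\begin{remark}\label{rem.limits}
The modules $P_a$ become free over the normalization $G'[\tau]$ of $\Lambda$, so our obstruction depends on the singularities of $R$. It also depends on characteristic zero, through (b) and Lemma \ref{lem.system}. We do not know whether the arithmetical rank is computable for ideals in polynomial rings, or for algebras of finite type over a finite field.
\end{remark}

\end{document}
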